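\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\ens}[1]{\left\{#1\right\}}
\newcommand{\pr}[1]{\left(#1\right)}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
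\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gi}{\bm i}
\newcommand{\gj}{\bm j}
\newcommand{\gl}{\bm l}
\newcommand{\gm}{\bm m}
\newcommand{\gn}{\bm n}
\newcommand{\imd}{\preccurlyeq}
\newcommand{\smd}{\succcurlyeq}

\title[The optimal exponential inequality for orthomartingales]{The optimal exponential inequality for orthomartingale difference random fields and some applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constants and for every distribution of the increments, the largest possible tail of the normalized maximum of an orthomartingale. In dimension $d\geq2$, the answer amounts to a comparison with a product of $d$ independent Gaussian variables. In dimension one this comparison is false, and we find the bound that replaces it. We give applications to rates in the strong law of large numbers and to convergence of moments.
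\end{abstract}

\maketitle

\section{Statement of the optimal exponential inequality}

\subsection{Goal and motivations}

Many limit theorems for dependent random variables reduce to an estimate for the tail of a maximum of partial sums. Such an estimate is easiest to use when it involves only the distribution of a single summand. The goal of this paper is to find the best estimate of this kind for orthomartingales, the multi-indexed martingales studied by Cairoli \cite{Cai}.

Let $M_{\gn}$ be the maximum of the absolute partial sums of an orthomartingale difference random field $(X_{\gi})_{\gi\in\Z^d}$ over a rectangle with $\abs{\gn}$ points. Giraudo \cite[Theorem~1.6]{G23} proved that if the laws of the sums on rectangles are translation invariant, then for all $x,y>0$,
\begin{multline}\label{eq:old}
\PP\ens{M_{\gn}>x\abs{\gn}^{1/2}}\leq A_d\exp\pr{-(x/y)^{2/d}}\\
+B_d\int_1^\infty\PP\ens{\abs{X_{\bm 1}}>C_dyu}u\pr{\log(1+u)}^{2d}du.
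\end{multline}
He showed that the exponent $2/d$ cannot be improved, and left open whether the logarithmic factor is needed \cite[Remark~1.9]{G23}.

Bounds of the same form are known for $U$-statistics \cite{GU,GUH}. For orthomartingales in smooth Banach spaces, the deviation inequalities of \cite{G19,GB} have polynomial rather than exponential decay; the more recent one \cite{GB} also carries a logarithmic factor. For $d=1$, optimal rates of large deviations under particular moment conditions were found in \cite{LV,FGL}. Another line of work derives exponential integrability from a bounded multi-parameter square function in dyadic settings \cite{Pip,LPW}. To our knowledge, no bound was known to be sharp for an arbitrary distribution of the increments.

We obtain such a bound. For $d\geq2$ and identically distributed increments, it reads
\[
\PP\ens{M_{\gn}>Cx\abs{\gn}^{1/2}}\leq\E{\frac{\abs{X_{\bm1}}^2}{x^2}\exp\pr{-\Big(\frac{x}{\abs{X_{\bm1}}}\Big)^{2/d}}}.
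\]
No invariance assumption is needed, and the field may take values in a $2$-smooth Banach space. The bound implies \eqref{eq:old} without the logarithm. Moreover, for every law of $\abs{X_{\bm1}}$ and every $x$, it is attained up to constants by a strictly stationary field.

This inequality fails for $d=1$, so it cannot be proved by induction from a one-dimensional inequality of the same form. Instead, we split the increments according to their size and use stopping times in each direction to show that the different sizes cannot all contribute fully at once.

Subsection~\ref{sub:ineq} contains the inequality, its optimality and the one-dimensional case. The applications are stated in Section~\ref{sec:appl}, and all the proofs are gathered in Section~\ref{sec:proofs}.

\subsection{Optimal exponential inequality for orthomartingales}\label{sub:ineq}

Let $[d]=\{1,\dots,d\}$. We write $\gi\imd\gj$ when $i_q\leq j_q$ for all $q\in[d]$, and $\bm e_1,\dots,\bm e_d$ for the canonical basis of $\Z^d$. For $\gn\smd\bm1$, we set $\abs{\gn}=n_1\cdots n_d$ and $\min\gn=\min_qn_q$.

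Throughout, $(\B,\abs{\cdot})$ is a separable Banach space which is $(2,\Delta)$-smooth for some $\Delta\geq1$, that is,
\[
\abs{u+v}^2+\abs{u-v}^2\leq2\abs u^2+2\Delta^2\abs v^2,\qquad u,v\in\B.
\]
The real line and Hilbert spaces correspond to $\Delta=1$.

\begin{Definition}
A family of $\sigma$-algebras $(\F_{\gi})_{\gi\in\Z^d}$, nondecreasing for $\imd$, is a commuting filtration if $\E{\E{W\mid\F_{\gi}}\mid\F_{\gj}}=\E{W\mid\F_{\gi\wedge\gj}}$ for all integrable $W$ and all $\gi,\gj$, where $\wedge$ is the coordinatewise minimum.
\end{Definition}

\begin{Definition}
An orthomartingale difference random field is a family $(X_{\gi})_{\gi\in\Z^d}$ of integrable $\B$-valued random variables, adapted to a commuting filtration, such that $\E{X_{\gi}\mid\F_{\gi-\bm e_q}}=0$ for all $\gi\in\Z^d$ and $q\in[d]$.
\end{Definition}

We put $S_{\gn}=\sum_{\bm1\imd\gi\imd\gn}X_{\gi}$, $M_{\gn}=\max_{\bm1\imd\gj\imd\gn}\abs{S_{\gj}}$ and
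\begin{equation}
\psi_d(u)=u^2\exp\pr{-u^{-2/d}}\quad(u>0),\qquad\psi_d(0)=0.
\end{equation}
The function $\psi_d$ is increasing and convex, and $\psi_d(u)/u^2$ is increasing.

\begin{Theorem}\label{thm:main}
Let $d\geq2$. There is a constant $C$, depending only on $d$ and $\Delta$, such that for every orthomartingale difference random field, every $\gn\smd\bm1$ and every $x>0$,
\begin{equation}\label{eq:main}
\PP\ens{M_{\gn}>x\abs{\gn}^{1/2}}\leq\frac1{\abs{\gn}}\sum_{\bm1\imd\gi\imd\gn}\E{\psi_d\pr{\frac{C\abs{X_{\gi}}}x}}.
\end{equation}
\end{Theorem}

The converse uses the truncation
\[
\psi_{d,\gn}(u)=\min\{\psi_d(u),\abs{\gn}\}\,\ind{u^{2/d}\min\gn\geq1},
\]
which increases to $\psi_d(u)$ as $\min\gn\to\infty$.

\begin{Theorem}\label{thm:lower}
Let $d\geq1$. There is a constant $c>0$, depending only on $d$, with the following property. For every integrable $Y\geq0$, every $\gn\smd\bm1$ and every $x>0$, there is a real, strictly stationary orthomartingale difference random field such that $\abs{X_{\bm1}}$ has the law of $Y$ and
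\begin{equation}\label{eq:lower}
\PP\ens{\abs{S_{\gn}}>x\abs{\gn}^{1/2}}\geq c\min\ens{1,\E{\psi_{d,\gn}(cY/x)}}.
\end{equation}
\end{Theorem}

Hence, for $d\geq2$, the supremum over all $\gn$ and all real orthomartingale difference random fields with each $\abs{X_{\gi}}$ distributed as $Y$ satisfies
\[
c\min\ens{1,\E{\psi_d(cY/x)}}\leq\sup\PP\ens{M_{\gn}>x\abs{\gn}^{1/2}}\leq\min\ens{1,\E{\psi_d(CY/x)}}.
\]
Among bounds that depend only on $x$ and on the marginal law, \eqref{eq:main} can thus be improved only in its constants, even under strict stationarity.

\begin{Remark}
Suppose that the $\abs{X_{\gi}}$ are identically distributed, as they are in \eqref{eq:old}. Split the expectation in \eqref{eq:main} according to whether $C\abs{X_{\bm1}}\leq y$, and use $w^2\leq\int_1^{2w}u\,du$ for $w>1$. This gives, for all $x,y>0$,
\begin{equation}\label{eq:nolog}
\PP\ens{M_{\gn}>x\abs{\gn}^{1/2}}\leq\frac{y^2}{x^2}\pr{e^{-(x/y)^{2/d}}+\int_1^\infty\PP\ens{\abs{X_{\bm1}}>\frac{yu}{2C}}u\,du}.
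\end{equation}
Only the range $x>y$ matters in \eqref{eq:old}. So the logarithm can be removed, and both terms gain a factor $(y/x)^2$.

Likewise, $\psi_d(u)\leq C_{r,d}\min\{u^2,u^r\}$ for each $r>2$. For identically distributed fields in $2$-smooth spaces, this removes the logarithm from the bound of \cite{GB} in terms of the marginal law. That paper also has bounds in terms of the square function and for less smooth spaces, which we do not consider.
\end{Remark}

\begin{Remark}\label{rem:example}
Removing the logarithm from \eqref{eq:old} would not make it sharp. Let $t$ be small, let $U$ be uniform on $(0,1)$ and let $Y=(1+2\log_+(U/t))^{-d/2}$. Then
\[
\E{\psi_d(Y)}\leq e^{-1}\int_0^1\min\{1,t^2/s^2\}\,ds\leq t.
\]
If the $\abs{X_{\gi}}$ have the law of $Y$, the bound \eqref{eq:main} is therefore at most $t$ for $x=C$. For \eqref{eq:old} to be at most $t$, with or without the logarithm, the integral forces $y$ to stay away from $0$. The exponential term then forces $x$ to be at least of order $(\log(1/t))^{d/2}$.
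\end{Remark}

We turn to $d=1$. For $Y\geq0$ and $s>0$, let $Q(s)=\inf\{u\geq0:\PP\{Y>u\}\leq s\}$, and set
\[
\Theta_Y(t)=\pr{\frac1t\int_0^tQ(s)^2\,ds+\int_t^1Q(s)^2\,\frac{ds}s}^{1/2},\qquad0<t<1.
\]
Thus $\Theta_Y^2$ is the Calder\'on operator applied to $Q^2$. Upper bounds for martingales in terms of this operator and of the dual Hardy operator appear in \cite{JSWZ}, where they act on quantile functions rather than on their squares.

\begin{Theorem}\label{thm:one}
Let $d=1$. There are $C=C(\Delta)$ and an absolute constant $c>0$ such that the following holds for all $t\in(0,1)$ and all $Y\geq0$ with $0<\E{Y^2}<\infty$.
\begin{enumerate}
\item If $(X_i)$ is a martingale difference sequence with $n^{-1}\sum_{i=1}^n\PP\{\abs{X_i}>u\}\leq\PP\{Y>u\}$ for all $u$, then $\PP\{M_n>C\Theta_Y(t)\sqrt n\}\leq t$.
\item For each large enough $n$, there is a real, strictly stationary martingale difference sequence such that $\abs{X_1}$ has the law of $Y$ and $\PP\{M_n>c\Theta_Y(t)\sqrt n\}\geq ct$.
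\end{enumerate}
\end{Theorem}

\begin{Remark}
Theorem~\ref{thm:main} is false for $d=1$. Indeed, the variable $Y$ of Remark~\ref{rem:example} then satisfies $\Theta_Y(t)^2\geq\frac12\log(1+2\log(1/t))$, which tends to infinity as $t\to0$. For $x=c\Theta_Y(t)$, the left-hand side of \eqref{eq:main} can be at least $ct$, whereas the right-hand side is at most $(C/x)^2t=o(t)$.
\end{Remark}

\section{Application to limit theorems}\label{sec:appl}

\subsection{Exact convergence rates in the law of large numbers}

Rates in the law of large numbers for orthomartingales were obtained under polynomial moment conditions in \cite{G19,GB} and under exponential ones in \cite{G23}. Since our bound is two-sided, it decides exactly which almost sure rates are guaranteed by a given marginal law.

\begin{Theorem}\label{thm:lln}
Let $d\geq2$, let $Y\geq0$ and let $b\colon[1,\infty)\to(0,\infty)$ be nondecreasing. Suppose that
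\begin{equation}\label{eq:test}
\sum_{s\geq1}s^{d-1}\,\E{\psi_d\pr{\frac Y{\eps b(2^s)}}}<\infty\quad\text{for every }\eps>0.
\end{equation}
Then every orthomartingale difference random field with each $\abs{X_{\gi}}$ distributed as $Y$ satisfies
\begin{equation}\label{eq:as}
\frac{\abs{S_{\gn}}}{b(\abs{\gn})\abs{\gn}^{1/2}}\to0\quad\text{almost surely as }\abs{\gn}\to\infty.
\end{equation}
Conversely, if $\E{Y^2(\log(2+Y))^d}<\infty$ and \eqref{eq:test} fails, then there is such a field, with real values, for which the upper limit in \eqref{eq:as} is almost surely positive.
\end{Theorem}

\begin{Example}
Let $\PP\{Y>u\}=\exp(-u^\gamma)$ with $\gamma>0$. Cutting at $Y=x^{2/(2+d\gamma)}$ shows that $-\log\E{\psi_d(Y/x)}$ is of order $x^{2\gamma/(2+d\gamma)}$ for large $x$. Hence \eqref{eq:test} holds if and only if $b(n)/(\log\log n)^{d/2+1/\gamma}\to\infty$.
\end{Example}

\subsection{Application to the convergence of moments}

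Martingales with bounded increments can be compared with a Gaussian variable; see for instance \cite{Pin06}. For $d\geq2$ there is a comparison without any boundedness assumption. Let $\Gamma=N_1^2\cdots N_d^2$, where $N_1,\dots,N_d$ are standard normal variables, independent of each other and of the field.

\begin{Theorem}\label{thm:gauss}
Let $d\geq2$. There is a constant $K=K(d,\Delta)$ such that for every orthomartingale difference random field, every $\gn\smd\bm1$ and every nondecreasing convex $\varphi\colon[0,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:gauss}
\E{\varphi\pr{\frac{M_{\gn}^2}{\abs{\gn}}}}\leq\frac1{\abs{\gn}}\sum_{\bm1\imd\gi\imd\gn}\E{\varphi\pr{K\abs{X_{\gi}}^2\Gamma}}.
\end{equation}
If the $\abs{X_{\gi}}$ are identically distributed and $\E{\varphi(K\abs{X_{\bm1}}^2\Gamma)}<\infty$, then the family $(\varphi(M_{\gn}^2/\abs{\gn}))_{\gn\smd\bm1}$ is uniformly integrable.
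\end{Theorem}

Under the last condition, weak limit theorems such as those of \cite{Vol} come with convergence of the corresponding moments. Only the value of $K$ can be improved. Indeed, if $X_{\gi}=Y\prod_q\eps^{(q)}_{i_q}$ with independent random signs, then $S_{\gn}^2/\abs{\gn}$ converges in law to $Y^2\Gamma$.

\section{Proofs}\label{sec:proofs}

Below, $C$ and $c$ denote positive constants which depend only on $d$ and $\Delta$ and may change from line to line.

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with two standard lemmas. The main step is Proposition~\ref{prop:key}. Up to the end of Lemma~\ref{lem:levels}, any $d\geq1$ is allowed.

We use the following Bernstein form of \cite[Theorem~3.4]{Pin94}. If $(D_j)$ are $\B$-valued martingale differences for $(\G_j)$, with $\abs{D_j}\leq a$ and $\Delta^2\sum_j\E{\abs{D_j}^2\mid\G_{j-1}}\leq b^2$ almost surely, then for $r>0$,
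\begin{equation}\label{eq:pinelis}
\PP\ens{\max_j\abs{D_1+\dots+D_j}\geq r}\leq2\exp\pr{-\frac{r^2}{2b^2+2ar/3}}.
\end{equation}
For real martingales, the two parts of the next lemma are essentially due to Bercu and Touati \cite{BT} and to Rio \cite{Rio}. We include a proof to cover Banach spaces.

\begin{Lemma}\label{lem:one}
Let $(D_j)_{1\leq j\leq m}$ be square integrable $\B$-valued martingale differences for $(\G_j)_{0\leq j\leq m}$. Set $\kappa=4\Delta+1$,
\[
T=\max_j\abs{D_1+\dots+D_j},\qquad V=\sum_j\pr{\abs{D_j}^2+\E{\abs{D_j}^2\mid\G_{j-1}}}.
\]
Then for $H\in\G_0$, $v,h>0$ and $p\geq2$,
\begin{gather}
\PP\pr{H\cap\{T>\kappa\sqrt{vh},\ V\leq v\}}\leq2e^{-h}\PP(H),\label{eq:self}\\
\norm T_p\leq16\kappa\sqrt p\,\Big(\sum_j\norm{D_j}_p^2\Big)^{1/2}.\label{eq:rio}
\end{gather}
\end{Lemma}

\begin{proof}
Let $u=\sqrt{v/h}$ and $D_j'=D_j\ind{\abs{D_j}\leq u}-\E{D_j\ind{\abs{D_j}\leq u}\mid\G_{j-1}}$. Then $\sum_j\abs{D_j-D_j'}\leq V/u$, which is at most $\sqrt{vh}$ on $\{V\leq v\}$. Multiply $D'_j$ by the predictable indicator of $\{\sum_{l\leq j}\E{\abs{D_l}^2\mid\G_{l-1}}\leq v\}$; this changes nothing on $\{V\leq v\}$. Apply \eqref{eq:pinelis} under $\PP(\cdot\mid H)$ with $a=2u$, $b^2=4\Delta^2v$ and $r=4\Delta\sqrt{vh}$. This gives \eqref{eq:self}.

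For \eqref{eq:rio} we may assume $D_j\in\mathbb L^p$, and we use the good-$\lambda$ method of \cite{Bur}. Let $\delta=(2\kappa\sqrt{2p})^{-1}$, and let $\sigma$ be the first time at which the norm of the martingale exceeds $\lambda$. On $\{V\leq\delta^2\lambda^2\}$, this norm is at most $3\lambda/2$ at time $\sigma$. Apply \eqref{eq:self} to the increments after time $j$, with $H=\{\sigma=j\}$, $v=\delta^2\lambda^2$ and $h=2p$, and sum over $j$. We get
\[
\PP\{T>2\lambda\}\leq2e^{-2p}\,\PP\{T>\lambda\}+\PP\{V>\delta^2\lambda^2\}.
\]
Since $2e^{-2p}\leq2^{-p-1}$, integration against $p\lambda^{p-1}d\lambda$ yields $\norm T_p\leq4\delta^{-1}\norm V_{p/2}^{1/2}$. Finally, $\norm V_{p/2}\leq2\sum_j\norm{D_j}_p^2$.
\end{proof}

Fix $\gn$. For $q\in[d]$ and $0\leq j\leq n_q$, let $\G^q_j=\F_{\gn-(n_q-j)\bm e_q}$. A rectangle is a set $R=\prod_q(a_q,b_q]\cap\Z^d$ with integers $0\leq a_q<b_q\leq n_q$, and $\abs R$ is its cardinality. For an orthomartingale difference random field $(Z_{\gi})$, we write
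\[
S(R)=\sum_{\gi\in R}Z_{\gi},\qquad M(R)=\max_{\gj\in R}\Big|\sum_{\gi\in R,\,\gi\imd\gj}Z_{\gi}\Big|.
\]
By commutation, the slice sums $\sum_{\gi\in R,\,i_q=j}Z_{\gi}$, $a_q<j\leq b_q$, are martingale differences for $(\G_j^q)_{a_q\leq j\leq b_q}$. We denote by $V_q(R)$ the corresponding quantity $V$ of Lemma~\ref{lem:one}.

\begin{Lemma}\label{lem:moment}
Let $p\geq2$. If at most $r$ sides of $R$ contain more than one integer, then
\[
\norm{M(R)}_p\leq Cp^{r/2}\Big(\sum_{\gi\in R}\norm{Z_{\gi}}_p^2\Big)^{1/2}.
\]
\end{Lemma}

\begin{proof}
A maximum of norms of $\G^q$-martingales is a submartingale. As in \cite{Cai}, Doob's inequality applied in each direction in turn gives $\norm{M(R)}_p\leq2^d\norm{S(R)}_p$. It remains to apply \eqref{eq:rio} successively in the $r$ nontrivial directions.
\end{proof}

\begin{Proposition}\label{prop:key}
Let $t>0$. Let $(Z^k_{\gi})$, $k\geq1$, be orthomartingale difference random fields for the same commuting filtration, such that
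\begin{equation}\label{eq:hyp}
\abs{Z^k_{\gi}}\leq1,\qquad\frac1{\abs{\gn}}\sum_{\bm1\imd\gi\imd\gn}\E{\abs{Z^k_{\gi}}^2}\leq t\exp(2^k).
\end{equation}
Let $M^k_{\gn}$ be the maximum associated with $Z^k$, and let $\gamma_k=2^{-kd/2}\abs{\gn}^{-1/2}M_{\gn}^k$. Then
\[
\PP\Big\{\sum_{k\geq1}\gamma_k^{2/d}>C\Big\}\leq t.
\]
\end{Proposition}

Lemma~\ref{lem:moment} alone would bound only $\sup_k\gamma_k$. The idea behind the summability is that stopping times divide each coordinate axis among the fields $Z^k$, and that $Z^k$ can contribute fully only on the product of its own shares. The proof has three steps.
\begin{enumerate}
\item For each $k$, we control $Z^k$ on the rectangles of a grid with about $2^k$ points per side.
\item We define the stopping times and obtain a better bound on the rectangles lying after them.
\item We cut an arbitrary rectangle along these stopping times and sum the bounds.
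\end{enumerate}

\begin{proof}
A superscript $k$ indicates a quantity built from $Z^k$. We set $S^k_{\gj}=0$ if a coordinate of $\gj$ vanishes, and $\eta_k=2^{k(d-1)/2}\abs{\gn}^{1/2}$.

\emph{Step 1.} Let $p=2^k$ and $T^k_q=\{\lfloor an_q/p\rfloor:a=0,\dots,p\}$. The distance between consecutive points of $T^k_q$ lies between $n_q/(2p)$ and $\lceil n_q/p\rceil$. A \emph{$k$-rectangle} is a rectangle with $a_q,b_q\in T^k_q$ for all $q$. There are at most $4^{dk}$ of them, and each satisfies $\abs R\geq(2p)^{-d}\abs{\gn}$. By Jensen's inequality and \eqref{eq:hyp}, for every $k$-rectangle $R$,
\begin{equation}\label{eq:lp}
\sum_{\gi\in R}\norm{Z^k_{\gi}}_p^2\leq\abs R\pr{(2p)^dte^p}^{2/p}\leq4^de^2\abs R\,t^{2/p}.
\end{equation}
Applying Lemma~\ref{lem:moment} with $r=d-1$ to the slices of $R$, we deduce
\begin{equation}\label{eq:Vp}
\norm{V^k_q(R)^{1/2}}_p\leq C_0\,p^{(d-1)/2}\abs R^{1/2}t^{1/p},
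\end{equation}
where $C_0=C_0(d,\Delta)$.

A \emph{$k$-slab} is a $k$-rectangle whose $q$-th side, for some $q$, joins consecutive points of $T_q^k$, and whose other sides are full. If $n_q>p$, then $\abs R\leq2\abs{\gn}/p$, and we use Lemma~\ref{lem:moment} with $r=d$. If $n_q\leq p$, the $q$-th side contains one integer, and we use it with $r=d-1$. In both cases \eqref{eq:lp} gives, after enlarging $C_0$,
\begin{equation}\label{eq:Mp}
\norm{M^k(R)}_p\leq C_0\eta_kt^{1/p}.
\end{equation}
Choose $C_1$ such that $\sum_{k\geq1}(d+1)4^{dk}(C_0/C_1)^{2^k}\leq1/2$. By \eqref{eq:Vp}, \eqref{eq:Mp} and Markov's inequality, the following bounds hold for all $k$ outside an event of probability at most $t/2$:
\begin{align}
M^k(R)&\leq C_1\eta_k&&\text{for all $k$-slabs }R,\label{eq:slab}\\
V^k_q(R)&\leq C_1^22^{k(d-1)}\abs R&&\text{for all $k$-rectangles $R$ and all }q.\label{eq:V}
\end{align}

\emph{Step 2.} Let $\sigma^q_k$ be the least $j\geq1$ such that $\abs{S^k_{\gi}}>\abs{\gn}^{1/2}$ for some $\bm1\imd\gi\imd\gn$ with $i_q=j$. If there is no such $j$, let $\sigma_k^q=n_q$. Define
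\[
\tau^q_0=n_q,\qquad\tau^q_l=\min_{1\leq k\leq l}\sigma^q_k\quad(l\geq1).
\]
These are $\G^q$-stopping times, and $n_q=\tau_0^q\geq\tau_1^q\geq\dots\geq1$. By Lemma~\ref{lem:moment} with $p=2$ and \eqref{eq:hyp},
\begin{equation}\label{eq:tau}
\PP\{\tau^q_l<n_q\}\leq\sum_{k\leq l}\PP\{M^k_{\gn}>\abs{\gn}^{1/2}\}\leq Ct\exp(2^l).
\end{equation}

Let $1\leq l\leq k$ and $q\in[d]$, and let $R$ be a $k$-rectangle with $q$-th side $(a,b]$. The event $H=\{\tau^q_l\leq a\}$ belongs to $\G^q_a$ and is contained in $\{\tau_l^q<n_q\}$. Apply \eqref{eq:self} to the slice sums of $R$ in direction $q$, with
\[
v=C_1^22^{k(d-1)}\abs R,\qquad h=L2^{(k+l)/2},
\]
where $L>1$ is a constant. Since $2^{(k+l)/2}\geq\max\{2^l,k\}$, \eqref{eq:tau} gives
\[
\PP\ens{\tau^q_l\leq a,\ V^k_q(R)\leq v,\ \abs{S^k(R)}>\kappa\sqrt{vh}}\leq Cte^{-(L-1)k}.
\]
For each $k$ there are at most $dk4^{dk}$ triples $(l,q,R)$. We fix $L=L(d,\Delta)$ so large that the sum of all these probabilities is at most $t/2$.

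Together with Step 1, this yields an event $\Omega_0$ of probability at least $1-t$ on which \eqref{eq:slab} holds and
\begin{equation}\label{eq:gain}
\abs{S^k(R)}\leq C\,2^{kd/2}\,2^{-(k-l)/4}\abs R^{1/2}
\end{equation}
for all $1\leq l\leq k$ and all $k$-rectangles $R=\prod_q(a_q,b_q]$ such that $a_q\geq\tau^q_l$ for at least one $q$.

\emph{Step 3.} Fix a point of $\Omega_0$ and $k\geq1$. For $0\leq l\leq k$, let $a^q_l$ be the least point of $T^k_q$ which is at least $\tau^q_l$. Thus $n_q=a_0^q\geq\dots\geq a_k^q\geq1$. We claim that for $\bm0\imd\gj\imd\gn$,
\begin{equation}\label{eq:early}
\abs{S^k_{\gj}}\leq C\eta_k\quad\text{if }j_q\leq a^q_k\text{ for some }q.
\end{equation}
Indeed, let $b$ be the point of $T^k_q$ preceding $a^q_k$, so that $b<\tau^q_k\leq\sigma^q_k$. All partial sums whose $q$-th index is at most $b$ have norm at most $\abs{\gn}^{1/2}\leq\eta_k$. If $b<j_q\leq a_k^q$, then replacing $j_q$ by $b$ changes $S^k_{\gj}$ by at most $C_1\eta_k$, by \eqref{eq:slab}. This proves \eqref{eq:early}.

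Now take any $\bm1\imd\gj\imd\gn$. By \eqref{eq:slab}, rounding its coordinates down to the grids $T^k_q$, one at a time, changes $S^k_{\gj}$ by at most $dC_1\eta_k$. In view of \eqref{eq:early}, it remains to treat the case where $j_q\in T^k_q$ and $j_q>a^q_k$ for all $q$.

Let $R=\prod_q(a^q_k,j_q]$. By inclusion--exclusion, $S^k_{\gj}-S^k(R)$ is a signed sum of $2^d-1$ terms covered by \eqref{eq:early}. Moreover, $R$ is the disjoint union of the sets
\[
R_{\gl}=R\cap\prod_{q=1}^d\big(a^q_{l_q},a^q_{l_q-1}\big],\qquad\gl\in\{1,\dots,k\}^d,
\]
each of which is empty or a $k$-rectangle. Put
\[
\delta^q_l=\frac{\tau^q_{l-1}-\tau^q_l}{n_q}+2^{-l},\qquad l\geq1.
\]
These numbers do not depend on $k$, and $\sum_{l\geq1}\delta^q_l\leq2$. Since $\tau_l^q\leq a^q_l\leq\tau^q_l+2^{-k}n_q$, we have $\abs{R_{\gl}}\leq\abs{\gn}\prod_q\delta^q_{l_q}$.

Apply \eqref{eq:gain} to $R_{\gl}$ in a direction $q$ for which $l_q$ is minimal. With $\rho=2^{-1/(4d)}$, we have $2^{-(k-\min\gl)/4}\leq\prod_q\rho^{k-l_q}$. Hence
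\[
\abs{S^k(R_{\gl})}\leq C\,2^{kd/2}\abs{\gn}^{1/2}\prod_{q=1}^d\rho^{k-l_q}(\delta^q_{l_q})^{1/2}.
\]
Summing over $\gl$ and adding the terms of order $\eta_k$, we obtain
\[
\gamma_k\leq C\Big(2^{-k/2}+\prod_{q=1}^d\alpha^q_k\Big),\qquad\text{where }\alpha^q_k=\sum_{l=1}^k\rho^{k-l}(\delta^q_l)^{1/2}.
\]
Young's convolution inequality gives $\sum_k(\alpha^q_k)^2\leq2(1-\rho)^{-2}$. By the inequality of arithmetic and geometric means, we conclude that on $\Omega_0$,
\[
\sum_{k\geq1}\gamma_k^{2/d}\leq C\sum_{k\geq1}\Big(2^{-k/d}+\sum_{q=1}^d(\alpha_k^q)^2\Big)\leq C.\qedhere
\]
\end{proof}

We now split a general field according to the size of its increments, as in extrapolation arguments going back to Yano \cite{Yan}. Define
\[
P_{\gi}W=\sum_{\bm u\in\{0,1\}^d}(-1)^{u_1+\dots+u_d}\,\E{W\mid\F_{\gi-\bm u}}.
\]
By commutation, the terms cancel in pairs upon conditioning on $\F_{\gi-\bm e_q}$. Hence $(P_{\gi}W_{\gi})$ is an orthomartingale difference random field for any integrable $W_{\gi}$. Also $P_{\gi}X_{\gi}=X_{\gi}$, and $\norm{P_{\gi}W}_p\leq2^d\norm W_p$ for $1\leq p\leq\infty$. Let $Y\geq0$ have the average law of the $\abs{X_{\gi}}$:
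\begin{equation}\label{eq:Y}
\PP\{Y>u\}=\frac1{\abs{\gn}}\sum_{\bm1\imd\gi\imd\gn}\PP\{\abs{X_{\gi}}>u\}.
\end{equation}

\begin{Lemma}\label{lem:levels}
Assume $\E{Y^2}<\infty$. Let $t>0$ and let $(y_k)_{k\geq0}$ be nonincreasing with limit $0$, such that $\PP\{Y>y_k\}\leq t\exp(2^k)$ for $k\geq1$. Then, with probability at least $1-2t$,
\[
\frac{M_{\gn}}{\abs{\gn}^{1/2}}\leq C\pr{\frac1t\E{Y^2\ind{Y>y_0}}}^{1/2}+C\times
\begin{cases}\sup_{k\geq0}2^{kd/2}y_k&\text{if }d\geq2,\\[2pt]\big(\sum_{k\geq0}2^ky_k^2\big)^{1/2}&\text{if }d=1.\end{cases}
\]
\end{Lemma}

\begin{proof}
Let $Z^0_{\gi}=P_{\gi}(X_{\gi}\ind{\abs{X_{\gi}}>y_0})$ and, for $k\geq1$,
\[
Z^k_{\gi}=\frac1{2^dy_{k-1}}P_{\gi}\pr{X_{\gi}\ind{y_k<\abs{X_{\gi}}\leq y_{k-1}}},
\]
with $Z^k=0$ if $y_{k-1}=0$. The fields $Z^k$, $k\geq1$, satisfy \eqref{eq:hyp}. Moreover, $X_{\gi}=Z^0_{\gi}+2^d\sum_{k\geq1}y_{k-1}Z^k_{\gi}$, with convergence in $\mathbb L^\infty$. Hence
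\[
\abs{\gn}^{-1/2}M_{\gn}\leq\abs{\gn}^{-1/2}M^0_{\gn}+2^d\sum_{k\geq1}2^{kd/2}y_{k-1}\gamma_k.
\]
Lemma~\ref{lem:moment} gives $\E{(M^0_{\gn})^2}\leq C\abs{\gn}\E{Y^2\ind{Y>y_0}}$, so Chebyshev's inequality controls the first term outside an event of probability at most $t$. For the second term we apply Proposition~\ref{prop:key}. If $d\geq2$, we use $\sum_k\gamma_k\leq(\sum_k\gamma_k^{2/d})^{d/2}$. If $d=1$, we use the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $t=\E{\psi_d(Y)}$. We show that
\begin{equation}\label{eq:normalized}
\PP\{M_{\gn}>C\abs{\gn}^{1/2}\}\leq2t.
\end{equation}
We may assume $0<t<\infty$, so that $\E{Y^2}<\infty$. Let $h_k=2^k/(d+1)$ and $y_k=h_k^{-d/2}$. By Markov's inequality,
\[
\PP\{Y>y_k\}\leq\frac t{\psi_d(y_k)}=th_k^de^{h_k}\leq te^{(d+1)h_k}=t\exp(2^k).
\]
Since $y_0\geq1$ and $u^2\leq e\psi_d(u)$ for $u\geq1$, we have $\E{Y^2\ind{Y>y_0}}\leq et$. Finally, $2^{kd/2}y_k=(d+1)^{d/2}$ for all $k$. Thus Lemma~\ref{lem:levels} gives \eqref{eq:normalized}. To obtain \eqref{eq:main}, apply \eqref{eq:normalized} to the field $(CX_{\gi}/x)$ and use $2\psi_d(u)\leq\psi_d(\sqrt2u)$.
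\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We use the products of signs of \cite[Remark~1.8]{G23}, with random amplitudes. Let $\eps^{(q)}_j$, $q\in[d]$, $j\in\Z$, be independent symmetric signs. Let $(\xi_{\gi})$ be a strictly stationary field, independent of the signs, whose marginal law is that of $Y$. Set
\begin{equation}\label{eq:field}
X_{\gi}=\xi_{\gi}\prod_{q=1}^d\eps^{(q)}_{i_q},\qquad\F_{\gi}=\sigma\big((\xi_{\gj})_{\gj\in\Z^d};\ \eps^{(q)}_j,\ j\leq i_q,\ q\in[d]\big).
\end{equation}
Conditioning successively on two subfamilies of an independent family amounts to conditioning on their intersection. Hence this filtration is commuting, and $(X_{\gi})$ is a strictly stationary orthomartingale difference random field.

By scaling, it suffices to choose $\xi$ such that
\[
\PP\{\abs{S_{\gn}}\geq c\abs{\gn}^{1/2}\}\geq c\min\{1,\E{\psi_{d,\gn}(Y)}\}.
\]
One of the events $\{Y\leq1\}$ and $\{Y>1\}$ carries at least half of this expectation. We give a construction for each case.

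\emph{Small values.} Take $\xi_{\gi}=Y$ for all $\gi$. For independent signs, the Paley--Zygmund inequality gives
\begin{equation}\label{eq:PZ}
\PP\{\eps_1+\dots+\eps_m\geq\sqrt m/2\}\geq3/32>e^{-3}.
\end{equation}
For an integer $1\leq h\leq m$, split the sum into $h$ blocks of length at least $m/(2h)$. This gives the classical bound $\PP\{\eps_1+\dots+\eps_m\geq\sqrt{mh/8}\}\geq e^{-3h}$; compare \cite{MS}.

Condition on $Y=u$, where $g:=u^{-2/d}\in[1,\min\gn]$. Use the last bound in each direction with $h=\lceil g/(3d)\rceil$. With conditional probability at least $e^{-g-3d}\geq e^{-3d}\psi_d(u)$,
\[
S_{\gn}\geq u(h/8)^{d/2}\abs{\gn}^{1/2}\geq(24d)^{-d/2}\abs{\gn}^{1/2}.
\]
Therefore $\PP\{\abs{S_{\gn}}\geq c\abs{\gn}^{1/2}\}\geq e^{-3d}\E{\psi_{d,\gn}(Y)\ind{Y\leq1}}$.

\emph{Large values.} Let $H$ be an event of probability $\theta\in(0,1]$. Let $(U_{\gi})$ be i.i.d., uniform on $(0,1)$ and independent of $H$. The field
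\begin{equation}\label{eq:xi}
\xi_{\gi}=Q(\theta U_{\gi})\ \text{ on }H,\qquad\xi_{\gi}=Q(\theta+(1-\theta)U_{\gi})\ \text{ off }H
\end{equation}
is strictly stationary and has the marginal law of $Y$. Given $\xi$ and $\mathbf 1_H$, the second moment of $S_{\gn}$ is $\Sigma=\sum_{\bm1\imd\gi\imd\gn}\xi_{\gi}^2$. Its fourth moment is at most $C\Sigma^2$, by Lemma~\ref{lem:moment}. The Paley--Zygmund inequality then gives
\begin{equation}\label{eq:PZ2}
\PP\{S_{\gn}^2\geq\Sigma/2\mid\xi,\mathbf 1_H\}\geq c.
\end{equation}

We may assume $\PP\{Y>1\}>0$, and we choose
\[
\theta=\min\ens{1,\E{\min\{Y^2,\abs{\gn}\}\ind{Y>1}}}\geq\PP\{Y>1\}.
\]
Given $H$, the variable $W=\sum_{\bm1\imd\gi\imd\gn}\min\{\xi_{\gi}^2,\abs{\gn}\}$ is a sum of independent variables with values in $[0,\abs{\gn}]$. Its mean is
\[
\mu=\frac{\abs{\gn}}\theta\int_0^\theta\min\{Q(s)^2,\abs{\gn}\}\,ds\geq\abs{\gn},
\]
and its variance is at most $\abs{\gn}\mu\leq\mu^2$. Hence $\PP\{W\geq\abs{\gn}/2\mid H\}\geq1/8$. Since $\Sigma\geq W$, \eqref{eq:PZ2} yields
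\[
\PP\{\abs{S_{\gn}}\geq\abs{\gn}^{1/2}/2\}\geq c\theta\geq c\min\ens{1,\E{\psi_{d,\gn}(Y)\ind{Y>1}}}.
\]
This proves Theorem~\ref{thm:lower}.

\subsection{Proof of Theorem~\ref{thm:one}}

Write $\Theta_Y(t)^2=I_1+I_2$, where $I_1=t^{-1}\int_0^tQ(s)^2ds$ and $I_2=\int_t^1Q(s)^2ds/s$. Recall that $Q=0$ on $[1,\infty)$.

(1) We may assume that $Y$ is given by \eqref{eq:Y}. Apply Lemma~\ref{lem:levels} with $y_0=Q(t)$ and $y_k=Q(t\exp(2^k))$ for $k\geq1$. Both $t^{-1}\E{Y^2\ind{Y>y_0}}$ and $y_0^2$ are at most $I_1$. Moreover,
\[
\sum_{k\geq1}2^ky_k^2\leq2\sum_{k\geq1}\int_{t\exp(2^{k-1})}^{t\exp(2^k)}Q(s)^2\frac{ds}s\leq2I_2.
\]
Thus $\PP\{M_n>C\Theta_Y(t)\sqrt n\}\leq2t$. Replace $t$ by $t/2$ and use $\Theta_Y(t/2)\leq\sqrt2\,\Theta_Y(t)$.

(2) If $I_1\geq I_2$, use \eqref{eq:field} and \eqref{eq:xi} with $\theta=t$. On $H$ we have $\Sigma/n\to I_1$ almost surely, and \eqref{eq:PZ2} gives the result.

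Suppose that $I_2>I_1$. We build a martingale which raises its stakes as long as it keeps winning. Let $L=\lceil\frac13\log(1/t)\rceil$ and
\[
\pi_m=e^{-3m},\qquad z_m=Q(\pi_m),\qquad z^2=\sum_{m=1}^Lz_m^2\geq I_2/3.
\]
For $n\geq4L$, let $J=\lfloor n/4\rfloor$. Consider $L$ consecutive blocks of indices, of lengths $\ell_m=\lfloor Jz_m^2/z^2\rfloor+1$. Their total length $N$ is at most $2J$.

Take independent signs $\eps_1,\dots,\eps_N$, and let $B_m$ be their sum over the $m$-th block. By \eqref{eq:PZ}, $r_m:=\PP\{B_m\geq\sqrt{\ell_m}/2\}>e^{-3}$. Let $U,U_0,\dots,U_L$ be uniform on $(0,1)$, independent of each other and of the signs. Define
\[
A_1=\{U_0\leq e^{-3}\},\qquad A_{m+1}=A_m\cap\{B_m\geq\sqrt{\ell_m}/2\}\cap\{U_m\leq e^{-3}/r_m\},
\]
so that $\PP(A_m)=\pi_m$. For $j$ in the $m$-th block, set
\[
X_j=\eps_jQ(\pi_mU)\ \text{ on }A_m,\qquad X_j=\eps_jQ(\pi_m+(1-\pi_m)U)\ \text{ off }A_m.
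\]
Each $\abs{X_j}$ has the law of $Y$, and depends only on the uniform variables and on the signs of earlier blocks. The event $A_{L+1}$ has probability at least $e^{-6}t$, and on it
\[
\sum_{j=1}^NX_j\geq\frac12\sum_{m=1}^Lz_m\sqrt{\ell_m}\geq\frac{z\sqrt J}2.
\]

Concatenate independent copies of $(X_1,\dots,X_N)$ along $\Z$, and shift the indices by an independent variable uniform on $\{0,\dots,N-1\}$. The resulting sequence is strictly stationary. It is a martingale difference sequence for the filtration generated by the shift, all the uniform variables and the signs up to the current index.

Since $n\geq2N$, the interval $\{1,\dots,n\}$ contains a complete copy, whose sum is a difference of two partial sums. Hence $\PP\{M_n\geq z\sqrt J/4\}\geq e^{-6}t$. As $J\geq n/8$ and $z^2\geq\Theta_Y(t)^2/6$, this proves (2).

\subsection{Proof of Theorem~\ref{thm:lln}}

For $\gm\smd\bm0$, let $2^{\gm}=(2^{m_q})_{q\in[d]}$ and $s=m_1+\dots+m_d$. At most $(s+1)^{d-1}$ indices $\gm$ correspond to a given $s$. By Theorem~\ref{thm:main} and \eqref{eq:test},
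\[
\sum_{\gm\smd\bm0}\PP\ens{M_{2^{\gm+\bm1}}>\eps b(2^s)2^{s/2}}<\infty\quad\text{for every }\eps>0.
\]
If $2^{\gm}\imd\gn\imd2^{\gm+\bm1}$, the ratio in \eqref{eq:as} is at most $M_{2^{\gm+\bm1}}/(b(2^s)2^{s/2})$. The Borel--Cantelli lemma gives \eqref{eq:as}.

Conversely, suppose that the series in \eqref{eq:test} diverges for some $\eps$. Let $x_s=\eps b(2^{s+d})$, so that $\sum_ss^{d-1}\E{\psi_d(Y/x_s)}=\infty$. For each $\gm$, take the field given by Theorem~\ref{thm:lower} for $\gn=2^{\gm}$ and $x=cx_s$, where $c$ is the constant of that theorem. Choose these fields independent of each other.

Let $X$ coincide with the $\gm$-th field on $R_{\gm}=\prod_q(2^{m_q},2^{m_q+1}]$, and with the field of index $\bm0$ outside all these disjoint rectangles. The join of the filtrations \eqref{eq:field} is commuting, for the same reason as before, and $X$ is an orthomartingale difference random field for it. The events $E_{\gm}=\{\abs{S(R_{\gm})}>cx_s2^{s/2}\}$ are independent, and
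\[
\PP(E_{\gm})\geq c\min\ens{1,\E{\psi_{d,2^{\gm}}(Y/x_s)}}.
\]
For all $u\geq0$ we have $\psi_d(u)\leq\psi_{d,\gn}(u)+e^{-\min\gn}+u^2\ind{u^2>\abs{\gn}}$. So if $\min\gm\geq s/(2d)$, then
\[
\E{\psi_{d,2^{\gm}}(Y/x_s)}\geq\E{\psi_d(Y/x_s)}-\exp\big(-2^{s/(2d)}\big)-x_0^{-2}\E{Y^2\ind{Y^2>x_0^22^s}}.
\]
By the moment assumption, the last two terms are summable against $s^{d-1}$. For large $s$, the number of such $\gm$ is at least a constant times $s^{d-1}$. Hence $\sum_{\gm}\PP(E_{\gm})=\infty$, and almost surely infinitely many $E_{\gm}$ occur.

Finally, $S(R_{\gm})$ is a signed sum of $2^d$ partial sums $S_{\gn}$ with $2^s\leq\abs{\gn}\leq2^{s+d}$. On $E_{\gm}$, one of them satisfies $\abs{S_{\gn}}\geq2^{-3d/2}c\,\eps\,b(\abs{\gn})\abs{\gn}^{1/2}$. This proves Theorem~\ref{thm:lln}.

\subsection{Proof of Theorem~\ref{thm:gauss}}

Let $Y$ be given by \eqref{eq:Y} and independent of $\Gamma$. We can write $\varphi(z)=\varphi(0)+\int_{[0,\infty)}(z-a)_+\,\nu(da)$ with a positive measure $\nu$. It therefore suffices to show that
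\begin{equation}\label{eq:stoploss}
\E{(M_{\gn}^2/\abs{\gn}-a)_+}\leq\E{(KY^2\Gamma-a)_+}\quad\text{for all }a>0;
\end{equation}
the case $a=0$ follows by monotone convergence. We may assume $\E{Y^2}<\infty$.

Let $A$ be $2^d$ times the constant of Theorem~\ref{thm:main}, and write $a=2A^2x^2$. Let $M'$ and $M''$ be the maxima associated with $P_{\gi}(X_{\gi}\ind{\abs{X_{\gi}}\leq x})$ and $P_{\gi}(X_{\gi}\ind{\abs{X_{\gi}}>x})$, divided by $\abs{\gn}^{1/2}$. Theorem~\ref{thm:main} and Jensen's inequality give $\PP\{M'>A\lambda\}\leq\E{\psi_d(Y/\lambda)\ind{Y\leq x}}$. Therefore
\begin{align*}
\E{((M')^2-A^2x^2)_+}&\leq2A^2\,\E{Y^2\ind{0<Y\leq x}\int_x^\infty e^{-(\lambda/Y)^{2/d}}\frac{d\lambda}\lambda}\\
&\leq dA^2x^2\,\E{\psi_d(Y/x)}.
\end{align*}
By Lemma~\ref{lem:moment}, $\E{(M'')^2}\leq C\E{Y^2\ind{Y>x}}\leq Cx^2\E{\psi_d(Y/x)}$. Since $M_{\gn}^2/\abs{\gn}\leq2(M')^2+2(M'')^2$, there is $C_2=C_2(d,\Delta)$ such that
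\begin{equation}\label{eq:stop2}
\E{(M_{\gn}^2/\abs{\gn}-a)_+}\leq C_2\,a\,\E{\psi_d(Y/x)}.
\end{equation}

Let $u>0$ and $g=u^{-2/d}$. As $\PP\{\abs{N_1}\geq z\}\geq ce^{-z^2}$ for $z\geq0$, the event that $N_q^2\geq(1+g)/d$ for all $q$ has probability at least $ce^{-g}$. On this event, $u^2\Gamma\geq d^{-d}\max\{1,u^2\}$. Hence, for $K_0\geq2d^d$,
\[
\E{(K_0u^2\Gamma-1)_+}\geq cK_0\psi_d(u).
\]
Choose $K_0$ so that also $cK_0\geq C_2$. Then \eqref{eq:stop2} gives \eqref{eq:stoploss} with $K=2A^2K_0$.

For the last assertion, the de la Vall\'ee Poussin criterion provides a nondecreasing convex $f\geq0$ with $f(z)/z\to\infty$ and $\E{f\circ\varphi(K\abs{X_{\bm1}}^2\Gamma)}<\infty$. Applying \eqref{eq:gauss} to $f\circ\varphi$ gives the uniform integrability.

\end{document}
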